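\documentclass[12pt]{amsart}

\usepackage{amssymb,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the fibering problem for Whitney stratifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1965 Whitney introduced his regularity conditions for stratifications.
He also conjectured that a complex variety can be stratified in such a way
that, near each point, the ambient space is fibred by complex analytic
copies of the stratum. The conjecture is now a theorem, proved with special
stratifications built from discriminants. This leaves the question:
\begin{quote}
Does every Whitney stratification of a complex analytic variety admit
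such fibrations?
\end{quote}
We give a negative answer for strata of every positive dimension and every
ambient codimension at least $3$, which is the optimal range. Thus the
isotopy lemma of Thom and Mather has no version with holomorphic leaves.
\end{abstract}

\maketitle

\section{Introduction}

Whitney observed that the cross ratio of four lines prevents a complex
variety from being locally analytically trivial along the strata of any
stratification. In \cite[\S9]{W1} he proposed a substitute, which he called
a semi-analytic fibration and which we call a \emph{fibration} for short.
It is a local topological trivialisation along the stratum whose leaves are
complex submanifolds, or in present-day language a holomorphic motion of a
transversal slice. He conjectured that every variety has some stratification
with a fibration at each point.

The regularity conditions (a) and (b) date from the same year, \cite{W2}.
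Thom and Mather showed that they imply local topological triviality,
\cite{Th,Ma}, and Teissier showed that every complex variety has a
\emph{minimal} Whitney stratification, which all others refine, \cite{Te}.
The trivialisations of Thom and Mather are flows of real vector fields,
however, and their leaves have no reason to be complex.

After work of Hardt and Sullivan in the algebraic case \cite{HS}, the
conjecture was proved by Parusi\'nski and P\u{a}unescu \cite{PP}. They
construct a fibration for every family which is Zariski equisingular in some
system of coordinates, generic or not. This calls for stratifications which
are in general finer than the minimal one. The present article is concerned
with the question whether a refinement is needed at all:
\begin{quote}
Does every Whitney stratification of a complex analytic variety admit
a fibration at each of its points?
\end{quote}

We know of no answer in the literature, and the known cases point to a
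positive one. Along a stratum of ambient codimension $2$ the Whitney
conditions imply Zariski equisingularity, so a fibration exists. In
codimension $3$ there are Whitney equisingular families which are not Zariski
equisingular: in transverse coordinates by Brian\c{c}on and Speder
\cite{BS}, and in all coordinates by an example recorded in \cite[\S7]{PP}.
But both families have fibrations, as we will see in the next section. The
smooth counterpart of the problem is studied for arbitrary Whitney
stratifications by Murolo, du Plessis and Trotman \cite{MPT}. Finally, the
classical obstruction of Hubbard \cite{Hu} to holomorphic sections is global
in the parameter, whereas here we are free to shrink the parameter space.

Nevertheless the answer is negative in the first case left open.

\begin{thm}
\label{main}
In $\CC^4$ with coordinates $t,x,y,z$ let $T$ be the $t$-axis and let $V$ be
the union of
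\[
S=\{yz=x^4\},\quad
C_1=\{z=0,\ y=x(t+x)\},\quad
C_2=\{y=0,\ z=x(t-x)\}.
\]
Then $T$ is the singular locus of $V$ and the pair $(V-T,T)$ satisfies the
Whitney conditions, but there is no fibration along $T$ at the origin.
\end{thm}

The example propagates to all higher dimensions, and the obstruction can be
made independent of the ambient space.

\begin{thm}
\label{all}
Write $T=\CC^l\times\{0\}\subset\CC^l\times\CC^n$.
\begin{enumerate}
\item For all $l\geq1$ and $n\geq3$ there is an algebraic subset of
$\CC^l\times\CC^n$ which has $T$ as a stratum of its minimal Whitney
stratification, and for which there is no fibration along $T$ at the origin.
\item For $l=1$ and $n=5$ there is such a subset $W$ of pure dimension for
which not even $W$ itself, without its ambient space, has a fibration along
$T$ at the origin.
\end{enumerate}
\end{thm}

These varieties are reducible. With more parameters there is a second
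obstruction, which applies to a family of irreducible curve germs.

\begin{thm}
\label{branch}
There is a Whitney equisingular family of irreducible curve germs of
multiplicity $7$ in $\CC^4$, depending on four parameters, for which there is
no fibration along the parameter space at the origin. Its total space is
irreducible and has smooth normalisation.
\end{thm}

In both constructions the parameter is given a positive weight. Magnification
at the origin then turns an arbitrarily small parameter ball into the whole
affine space, while the Cauchy estimates force the leaves to become affine.
So shrinking is of no help, and the problem becomes one about affine
subspaces. Rescaling arguments of this kind are familiar from the theory of
normal families, cf.\ \cite{Za}.

We do not decide the question for minimal stratifications of hypersurfaces,
nor for one-parameter families of curves.

\section{Review of the positive results}

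We fix the terminology and collect the cases mentioned above. Let
$T=\CC^l\times\{0\}$ and let $V\supset T$ be an analytic subset of a
neighbourhood of the origin in $\CC^l\times\CC^n$. All sets and fibres carry
their reduced structure.

A \emph{fibration along $T$} at the origin is a homeomorphism
$\Phi\colon U\times N\to\Omega$, where $U,N,\Omega$ are connected open
neighbourhoods of the origin in $\CC^l,\CC^n,\CC^l\times\CC^n$, such that
\begin{enumerate}
\item[(F1)] $\Phi(t,0)=(t,0)$ and $\Phi(0,p)=(0,p)$,
\item[(F2)] $t\mapsto\Phi(t,p)$ is holomorphic for every $p$,
\item[(F3)] $\Phi(t,p)\in V$ if and only if $(0,p)\in V$.
\end{enumerate}
The set $\Phi(U\times\{p\})$ is the \emph{leaf} through $p$. Whitney asks in
addition that each leaf be a submanifold and that the strata be preserved.
Our non-existence results do not need these requirements. A \emph{fibration
of $V$ itself} is defined by (F1) and (F2), with $N$ open in $V\cap\{t=0\}$
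and $\Omega$ open in $V$.

To check the Whitney conditions we may use condition (w) of Verdier
\cite{Ve}, which implies them for analytic strata. For the pair $(V-T,T)$ it
holds if, locally along $T$, the distance of each vector
$\partial/\partial t_j$ from the tangent space at $q\in V-T$ is bounded by a
constant times the distance of $q$ from $T$.

\begin{prop}[cf.\ \cite{Z,PP}]
If $n\leq2$ and $T$ is a stratum of a Whitney stratification of $V$, then
there is a fibration along $T$.
\end{prop}

\begin{proof}
If the germ of $V$ is $T$ or the whole space, take the identity. Otherwise
$n=2$ and $V$ is a family of plane curves such that $(V-T,T)$ is a Whitney
stratification. By \cite[\S8]{Z} such a family is Zariski equisingular. By
\cite[\S3]{PP} a Zariski equisingular family of complex hypersurfaces has an
ambient topological trivialisation which is holomorphic in the parameter.
Both results are also stated in the survey \cite{Pa}.
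\end{proof}

The two examples which separate Whitney from Zariski equisingularity are
\[
z^3+tx^4z+y^6+x^6
\qquad\text{and}\qquad
x^9+y^{12}+z^{15}+tx^3y^4z^5 .
\]
They are covered by the following elementary remark.

\begin{prop}
Let $f_t$ be a holomorphic family of weighted homogeneous polynomials on
$\CC^n$, with fixed positive weights and fixed degree. If $f_0$ has an
isolated critical point, then $V=\{f_t(p)=0\}$ has a fibration along $T$.
\end{prop}

\begin{proof}
For $p$ on the unit sphere let $\nu(p)\neq0$ be the complex conjugate of the
vector of partial derivatives of $f_0$. For small $t$ the equation
$f_t(p+\lambda\nu(p))=f_0(p)$ has a unique small solution $\lambda(t,p)$. It
is smooth, holomorphic in $t$, and zero for $t=0$. The map
$p\mapsto p+\lambda(t,p)\nu(p)$ is $C^1$-close to the inclusion of the
sphere. So it is an embedding whose image meets each non-zero orbit of the
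weighted action of $\RR_{>0}$ exactly once. Its equivariant extension
$\varphi_t$ is a homeomorphism of $\CC^n$ with $f_t\circ\varphi_t=f_0$, and
$(t,p)\mapsto(t,\varphi_t(p))$ is a fibration.
\end{proof}

\section{Leaves on a small scale}

In this section we isolate the properties of a fibration which will lead to a
contradiction. First we write the leaves as graphs over a common ball.

\begin{lemma}
\label{graph}
Let $\Phi$ be a fibration, either of the ambient space or of $V$ itself. Then
there are a ball $D=\{|t|\leq r\}$, a neighbourhood $N'\subset N$ of the
origin and a continuous map $\varphi\colon D\times N'\to\CC^n$, holomorphic
in $t$, such that
\[
\varphi(0,p)=p,\qquad\varphi(t,0)=0,
\]
and such that the graph of $\varphi(\cdot,p)$ lies in the leaf through $p$.
\end{lemma}

\begin{proof}
Write $\Phi(t,p)=(\tau_p(t),\psi_p(t))$ and choose $r$ such that $U$ contains
the closed ball of radius $3r$. On this ball $\tau_p$ tends uniformly to the
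identity as $p\to0$. By the Cauchy estimates, for small $p$ the map
$\mathrm{id}-\tau_p$ is bounded by $r/2$ and has Lipschitz constant at most
$1/2$ on the closed ball of radius $2r$. So for $t\in D$ the map
$u\mapsto t+u-\tau_p(u)$ is a contraction of the latter ball. Its fixed point
$u(t,p)$ is a uniform limit of iterates, hence continuous, and holomorphic in
$t$. It satisfies $\tau_p(u(t,p))=t$, $u(0,p)=0$ and $u(t,0)=t$. Put
$\varphi(t,p)=\psi_p(u(t,p))$.
\end{proof}

Now write the points of $\CC^n$ as $(x,y)\in\CC\times\CC^{n-1}$. We give
positive integer weights $\beta_j,\gamma,\alpha_m$ to the coordinates
$t_j,x,y_m$, denote the corresponding action of $\CC^*$ by a dot, and assume
\begin{equation}
\label{weights}
\gamma\leq\beta_j,\qquad\alpha_m\leq2\beta_j\qquad\text{for all }j,m .
\end{equation}

Let $K\subset\CC^{n-1}$ be compact. A \emph{system of discs} over $K$
consists of a ball $D=\{|t|\leq r\}$ and, for all small $\eps>0$, continuous
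maps $\varphi_\eps\colon D\times K\to\CC^n$, holomorphic in $t$, such that
\[
\varphi_\eps(0,a)=\eps\cdot(1,a),\qquad
\eta_\eps:=\max|\varphi_\eps|\to0\quad\text{as }\eps\to0 .
\]
Its \emph{discs} are the graphs of the maps $\varphi_\eps(\cdot,a)$. By
Lemma~\ref{graph} a fibration of the ambient space yields such a system over
any $K$, namely $\varphi_\eps(t,a)=\varphi(t,\eps\cdot(1,a))$.

We magnify the discs by the action of $\eps^{-1}$. That is, we define
holomorphic functions $X,Y$ of $s\in\CC^l$, depending on $\eps$ and
continuously on $a$, by
\[
\varphi_\eps(\eps\cdot s,a)\quad=\quad\eps\cdot\big(X(s),Y(s)\big).
\]
They are defined on any given bounded set once $\eps$ is small, and
$X(0)=1$, $Y(0)=a$.

\begin{lemma}
\label{affine}
The derivative $B_\eps(a)$ of $Y$ at $s=0$ depends continuously on $a$. For
every $R>0$ we have, as $\eps\to0$ and uniformly for $a\in K$ and
$|s|\leq R$,
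\[
X(s)=1+o(1),\qquad Y(s)=a+B_\eps(a)s+o(1).
\]
\end{lemma}

\begin{proof}
Continuity follows from the Cauchy integral formula. Let
$\psi=\varphi_\eps(\cdot,a)$. The Cauchy estimate and the Schwarz lemma give
\[
|\psi(t)-\psi(0)|\leq2\eta_\eps\frac{|t|}{r},\qquad
|\psi(t)-\psi(0)-\psi'(0)t|\leq3\eta_\eps\frac{|t|^2}{r^2}.
\]
For $\eps\leq1$ and $t=\eps\cdot s$ we have $|t|\leq R\eps^\beta$, where
$\beta=\min\beta_j$. Divide the $x$-component of the first inequality by
$\eps^\gamma$ and the $y_m$-component of the second by $\eps^{\alpha_m}$. By
\eqref{weights} the right hand sides are then $O(\eta_\eps)$.
\end{proof}

Note that the lemma gives no bound on $B_\eps(a)$.

\section{A branch built on the Fano plane}

Two affine subspaces which meet transversally still meet after a small
perturbation. A limit of leaves which avoid $V$ must therefore be
non-transversal to each affine sheet of $V$ in the slice $x=1$. We construct
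$V$ in such a way that the direction of a sheet is an isolated solution of
these conditions.

Let $l=n=4$. We use the coordinates $t_0,\dots,t_3,x,y_4,y_5,y_6$ with weights
\[
\beta_j=14+j,\qquad\gamma=7,\qquad\alpha_m=21+m,
\]
which satisfy \eqref{weights}. Let $\zeta$ be a primitive seventh root of
unity. The linear forms
\[
\lambda_i(t,y)\quad=\quad\sum_{j=0}^3\zeta^{ij}t_j+\sum_{m=4}^6\zeta^{im}y_m,
\qquad i\in\ZZ/7,
\]
are coordinates on $\CC^7$. Since the weight of each $t_j$ and $y_m$ is
congruent to its index modulo $7$, we have
$\lambda_i(\zeta\cdot v)=\lambda_{i+1}(v)$.

The translates $L-k$ of $L=\{1,2,4\}\subset\ZZ/7$ are the seven lines of the
Fano plane, so any two of them have exactly one point in common. Consider the
affine subspaces
\[
\Lambda_k\quad=\quad\{\lambda_{1-k}=1,\ \lambda_{2-k}=2,\ \lambda_{4-k}=4\}
\quad=\quad\zeta^k\cdot\Lambda_0,\qquad k\in\ZZ/7 .
\]
They are pairwise disjoint, because the form which belongs to the common
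point of two lines takes different values on the two subspaces. By the
Vandermonde determinant the equations can be solved for $y$, so $\Lambda_k$
is a graph $y=c_k+B_kt$. The graph of the linear map $B_k$ is
\[
\Pi_k\quad=\quad\{\lambda_i=0\text{ for }i\in L-k\}.
\]
In particular the $B_k$ are pairwise distinct.

The annihilators of the $\Pi_k$ form the configuration of seven pairwise
incident planes in $\PP^6$ considered by O'Grady \cite{OG}. We need only a
local form of its rigidity, which we prove directly.

\begin{lemma}
\label{fano}
If a linear map $B\colon\CC^4\to\CC^3$ is sufficiently close to $B_0$ and
different from it, then $B-B_k$ is surjective for some $k$.
\end{lemma}

\begin{proof}
The graph $\Pi$ of $B$ is close to $\Pi_0$. So the four forms $\lambda_j$,
$j\notin L$, are coordinates on $\Pi$, and $\Pi$ is given by equations
$\lambda_i=\mu_i$, $i\in L$, with linear forms $\mu_i$ in these coordinates.

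Suppose that no $B-B_k$ is surjective, so that $\dim\Pi\cap\Pi_k\geq2$ for
all $k$. Fix $i\in L$. The two other lines through $i$ are $\{i,p,q\}$ and
$\{i,p',q'\}$, where $p,q,p',q'$ are the four points outside $L$. Our
assumption says that $\mu_i,\lambda_p,\lambda_q$ are linearly dependent, and
that $\mu_i,\lambda_{p'},\lambda_{q'}$ are linearly dependent. Hence
$\mu_i=0$. As this holds for all $i\in L$, we get $B=B_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{branch}]
Let $e_m$ and $b_{mj}$ be the entries of $c_0$ and $B_0$. Define $V$ as the
image of the finite map $\CC^4\times\CC\to\CC^4\times\CC^4$,
$(t,u)\mapsto(t,x,y)$, given by
\[
x=u^7,\qquad y_m=e_mu^{21+m}+\sum_{j=0}^3b_{mj}\,t_j\,u^{7+m-j},
\qquad m=4,5,6 .
\]
It is invariant under $\CC^*$. For $u\neq0$ the equations for $y$ say that
$(t,y)\in u\cdot\Lambda_0$. Since the $\Lambda_k$ are disjoint, the map is
injective. It is an immersion exactly where $u\neq0$. So it is the
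normalisation of $V$, and $T$ is the singular locus.

All exponents of $u$ in $y$ are at least $8$. Hence every fibre is an
irreducible curve germ of multiplicity $7$. Moreover
$|\partial y/\partial t_j|\leq C|x|$ near $T$, which gives condition (w).

Over the disc $|x-1|<1$ the variety $V$ is the disjoint union of seven
holomorphic graphs $y=h_k(t,x)$, one for each branch of $x^{1/7}$, and
\[
h_k(t,1)\quad=\quad c_k+B_kt .
\]

Assume that there is a fibration. Consider its system of discs over a closed
ball $K\subset\CC^3$ which contains all the $c_k$. By (F3) and the invariance
of $V$, the magnified disc $s\mapsto(s,X(s),Y(s))$ lies in $V$ if $a$ is one
of the $c_k$, and is disjoint from $V$ otherwise.

Let $a=c_k$ and let $\eps$ be small. By Lemma~\ref{affine} we have $|X-1|<1$
for $|s|\leq1$, so by connectedness $Y(s)=h_k(s,X(s))$ there. This tends
uniformly to $c_k+B_ks$, whence
\begin{equation}
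\label{limit}
B_\eps(c_k)\to B_k\qquad\text{as }\eps\to0 .
\end{equation}

Choose $\delta>0$ smaller than all $\|B_k-B_0\|$, $k\neq0$, and so small that
Lemma~\ref{fano} applies when $\|B-B_0\|=\delta$. Since $K$ is connected,
\eqref{limit} yields for every small $\eps$ a point $a_\eps\in K$ with
\[
\|B_\eps(a_\eps)-B_0\|\quad=\quad\delta .
\]
Again by \eqref{limit}, $a_\eps$ is none of the $c_k$ if $\eps$ is small. So
its disc is disjoint from $V$.

Along a suitable sequence $\eps\to0$ we have $a_\eps\to a$ and
$B_\eps(a_\eps)\to B$. By Lemma~\ref{fano} there is a $k$ for which $B-B_k$
is surjective. By Lemma~\ref{affine} the discs of the points $a_\eps$ satisfy
\[
Y(s)-h_k(s,X(s))\quad\longrightarrow\quad a-c_k+(B-B_k)s
\]
locally uniformly on $\CC^4$. The limit maps some $3$-dimensional subspace
bijectively onto $\CC^3$. Its zero on this subspace has degree one, so it
persists under uniform approximation. Hence the disc of $a_\eps$ meets $V$
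for small $\eps$ in the sequence, which is a contradiction.
\end{proof}

\section{The degree argument}

It remains to treat the variety $V=S\cup C_1\cup C_2$ of Theorem~\ref{main}.
It is invariant for the weights $1,1,2,2$ of $t,x,y,z$, which satisfy
\eqref{weights}. In the slice $x=1$ we see the fixed hyperbola $yz=1$ and two
points which run along its asymptotes and pass the origin at different times.

A one-dimensional disc can be moved off $C_1$ and $C_2$ by a small
perturbation, so transversality no longer suffices. Instead we consider all
the discs which start in the bidisc
\[
K\quad=\quad\{(a_1,a_2)\in\CC^2\ :\ |a_1|\leq\tfrac12,\ |a_2|\leq\tfrac12\}
\]
at once. Its boundary is the union of the solid tori
$F_i=\{a\in K:|a_i|=\frac12\}$, $i=1,2$. The starting points
$(0,\eps,\eps^2a_1,\eps^2a_2)$ do not lie on $V$, since $a_1a_2\neq1$ and
$a\neq(1,0),(0,-1)$ on $K$.

For a system of discs over $K$ we denote the components of the magnified
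discs by $X,Y,Z$. We write $\|\cdot\|$ for the maximum norm on $|s|\leq3$.

\begin{lemma}
\label{product}
If all discs are disjoint from $S$, then $YZ=a_1a_2+o(1)$ as $\eps\to0$,
uniformly for $a\in K$ and $|s|\leq3$.
\end{lemma}

\begin{proof}
Let $g(t)$ be the value of $yz-x^4$ at $\varphi_\eps(t,a)$. For small $\eps$
we have $0<|g|<1$ on $|t|\leq r$, and $g(0)=\eps^4(a_1a_2-1)$ has modulus at
least $\frac34\eps^4$. So $g=g(0)e^h$ with a holomorphic function $h$ such
that
\[
h(0)=0,\qquad\operatorname{Re}h\leq M:=\log\frac4{3\eps^4}.
\]
The Borel--Carath\'eodory inequality gives $|h(t)|\leq2M|t|/(r-|t|)$. For
$|t|\leq3\eps$ this bound tends to zero with $\eps$. Therefore
\[
YZ-X^4\quad=\quad\eps^{-4}g(\eps s)\quad=\quad a_1a_2-1+o(1),
\]
and $X^4=1+o(1)$ by Lemma~\ref{affine}.
\end{proof}

As a consequence a disc cannot move along both asymptotes.

\begin{lemma}
\label{cover}
If all discs are disjoint from $S$ and $\eps$ is small, then the closed sets
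\[
A_1=\{a\in K:\|Y\|\leq1\},\qquad A_2=\{a\in K:\|Z\|\leq1\}
\]
cover $K$, and $F_2\subset A_1$, $F_1\subset A_2$.
\end{lemma}

\begin{proof}
We claim that for small $\eps$ there is no $a\in K$ with $\|Y\|\geq1$ and
$\|Z\|\geq\frac12$. Otherwise take a sequence of such pairs $(\eps,a)$ with
$\eps\to0$. By Lemma~\ref{affine} the functions $Y/\|Y\|$ and $Z/\|Z\|$
differ from affine functions by $o(1)$. Along a subsequence they converge
uniformly to affine functions $P$ and $Q$ of norm $1$. Since
$|P(0)|\leq\frac12$, the function $P$ is not constant, and hence neither is
$PQ$. But $PQ$ is constant by Lemma~\ref{product}, because
$\|Y\|\,\|Z\|\geq\frac12$. This proves the claim.

Thus $a\notin A_1$ implies $|a_2|=|Z(0)|\leq\|Z\|<\frac12$, so that
$a\in A_2$ and $a\notin F_2$. The inclusion $F_1\subset A_2$ follows on
exchanging $Y$ and $Z$.
\end{proof}

\begin{prop}
\label{nodiscs}
There is no system of discs over $K$ all of whose discs are disjoint from $V$.
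\end{prop}

\begin{proof}
Suppose there is one. Fix $\eps$ so small that Lemma~\ref{cover} holds and
that
\[
|X-1|\leq\tfrac1{10},\qquad|YZ-a_1a_2|\leq\tfrac18
\qquad\text{for }a\in K,\ |s|\leq3 .
\]

Let $a\in A_1$. On the circle $|s|=3$ we have $|X^2-Y|<\frac52<|Xs|$, and $X$
has no zero in the disc. By Rouch\'e's theorem the equation
\[
Y(s)\quad=\quad X(s)\big(s+X(s)\big)
\]
has exactly one solution $s_1(a)$ in $|s|<3$, and it depends continuously on
$a$. As the disc is disjoint from $C_1$, we obtain a continuous function
\[
G_2\colon A_1\to\CC^*,\qquad G_2(a)=Z(s_1(a)).
\]
In the same way the equation $Z=X(s-X)$ has exactly one solution $s_2(a)$ for
$a\in A_2$. As the disc is disjoint from $C_2$, we obtain a continuous
function
\[
G_1\colon A_2\to\CC^*,\qquad G_1(a)=Y(s_2(a)).
\]

For $a$ on the torus $F_1\cap F_2$ we have $|a_1a_2|=\frac14$, so $Y$ and $Z$
have no zero in $|s|\leq3$. On this torus $Z(\theta s_1(a))$,
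$0\leq\theta\leq1$, is therefore a homotopy in $\CC^*$ from the coordinate
$a_2$ to $G_2$. The solid torus $F_2\subset A_1$ deformation retracts onto a
circle contained in $F_1\cap F_2$. Hence $G_2$ and $a_2$ are homotopic as
maps $F_2\to\CC^*$. Likewise $G_1$ and $a_1$ are homotopic as maps
$F_1\to\CC^*$.

By the Tietze theorem we extend $G_1$ and $G_2$ to continuous functions
$K\to\CC$. Since $A_1$ and $A_2$ cover $K$, they have no common zero and
define a map
\[
G=(G_1,G_2)\colon\quad K\longrightarrow\CC^2-\{0\}.
\]
By the same theorem the homotopy on $F_i$ extends to a homotopy from $a_i$ to
$G_i$ through functions $\partial K\to\CC$. At each point of
$\partial K=F_1\cup F_2$ one of these two homotopies never vanishes. So the
inclusion $\partial K\to\CC^2-\{0\}$ is homotopic to the restriction of $G$,
which is null-homotopic because $K$ is contractible. This is impossible, as
the inclusion is a homotopy equivalence and $\partial K$ is a $3$-sphere.
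\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
On the intersection of $S$ with $C_1$ or $C_2$ we have $x^4=0$, and on
$C_1\cap C_2$ we have $2x^2=0$. So any two of the three components meet
exactly in $T$. The component $S$ is the product of $T$ with an isolated
singularity, and $C_1,C_2$ are manifolds which contain $T$ as a submanifold.
Hence $T$ is the singular locus of $V$, and condition (w) holds along $T$ on
each component.

A fibration would yield a system of discs over $K$ by Lemma~\ref{graph}.
These discs start outside $V$, so they are disjoint from $V$ by (F3). This
contradicts Prop.~\ref{nodiscs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}]
We stratify $\CC^4$ by the $t$-axis, its complements in $S,C_1,C_2$, and
$\CC^4-V$. Each example below is a closed union of strata for the product of
this stratification with the one defined by a flag of linear subspaces in the
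additional coordinates. So it has a Whitney stratification with $T$ as a
stratum. In each case $T$ is the intersection of all irreducible components,
hence a union of strata in any Whitney stratification with connected strata.
Therefore $T$ is a stratum of the minimal one.

(1) Add parameters $t_2,\dots,t_l$ and coordinates $w\in\CC^{n-3}$. Take the
cylinder over $V$, together with the subspace $\{w=0\}$ if $n>3$. Given a
fibration, the leaves through the points
\[
(x,y,z)=(\eps,\eps^2a_1,\eps^2a_2),\qquad w=(\eps,\dots,\eps),\qquad a\in K,
\]
are disjoint from this set. Write them as graphs by Lemma~\ref{graph},
restrict to $t_2=\dots=t_l=0$ and forget $w$. The result is a system of discs
over $K$ disjoint from $V$, in contradiction to Prop.~\ref{nodiscs}.

(2) In $\CC^4\times\CC^2$ let
\[
W\quad=\quad\big(\CC^4\times\{0\}\big)\ \cup\
\big(S\times\CC\times\{0\}\big)\ \cup\
\big((C_1\cup C_2)\times\CC^2\big).
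\]
It has pure dimension $4$, and the first component meets the union of the
others in $V\times\{0\}$. Along this set $W$ is locally reducible, so it is
locally disconnected by a subset of real codimension $2$ and is not a
topological manifold. Hence $(\CC^4-V)\times\{0\}$ is open and closed in the
set of points where $W$ is a topological manifold.

Given a fibration of $W$ itself, a leaf through a smooth point of the fibre
$t=0$ is connected and consists of such points. So a leaf which starts in
$(\CC^4-V)\times\{0\}$ remains there. By Lemma~\ref{graph} we get once more a
system of discs over $K$ disjoint from $V$, which Prop.~\ref{nodiscs}
excludes.
\end{proof}

\end{document}
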